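\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,indentfirst}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathrm{P}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\de}{\,\mathrm{d}}
\renewcommand{\Re}{\operatorname{Re}}

\title{Limiting Curlicue Measures by Comparison of Two Scales}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\gamma_{\alpha,N}$ be the polygonal curve traced by the partial sums of
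$N^{-1/2}\sum_{n=0}^{N-1}\exp(\pi i n^2\alpha)$. We give a short elementary proof of
Cellarosi's theorem that the finite-dimensional distributions of $\gamma_{\alpha,N}$
converge as $N\to\infty$, when $\alpha$ has an absolutely continuous law. The proof uses
no continued fractions, ergodic theory or automorphic functions. One application of
Poisson summation, at fractions with odd square denominators, shows that the smoothed sums
of all lengths between $M$ and $2M$ have almost the same law as a single sum of length
$M^{3/4}$. The characteristic functions therefore form a Cauchy sequence.
\end{abstract}

\section{Introduction}

For real $\alpha$ and $L\ge0$, the linearly interpolated theta sum is
\[
\mathcal S_\alpha(L):=\sum_{n=0}^{\lfloor L\rfloor-1}\exp(\pi i n^2\alpha)
+\{L\}\exp(\pi i\lfloor L\rfloor^2\alpha).
\]
We are concerned with the curves $\gamma_{\alpha,N}(t):=N^{-1/2}\mathcal S_\alpha(tN)$,
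$t\in[0,1]$, whose spirals are known as \emph{curlicues}. When $\alpha\in(0,1]$ is
random, so is the curve. Our aim is to prove the following result of Cellarosi
\cite{Cellarosi} from first principles.

\begin{theorem}[Main Theorem]\label{main}
Let $k\in\N$ and $0\le t_1<\dots<t_k\le1$. There is a probability measure
$\PP=\PP^{(k)}_{t_1,\dots,t_k}$ on $\C^k$ with the following property. If $\alpha$ is
distributed according to an absolutely continuous probability measure $\lambda$ on
$(0,1]$, then the law of $(\gamma_{\alpha,N}(t_j))_{j=1}^k$ converges weakly to $\PP$.
Equivalently,
\begin{equation}\label{eq:main}
\lim_{N\to\infty}\lambda\left\{\alpha:\ (\gamma_{\alpha,N}(t_j))_{j=1}^k\in A\right\}=\PP(A)
\end{equation}
for every Borel set $A\subseteq\C^k$ with $\PP(\partial A)=0$.
\end{theorem}

The 2009 preprint of \cite{Cellarosi}, whose numbering we follow, treats the measure
$\lambda=\mu_R$ with density $\frac1{\log3}\bigl(\frac1{3-\alpha}+\frac1{1+\alpha}\bigr)$.
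The published version allows every absolutely continuous $\lambda$, as we do.

The limit law of $|\gamma_{\alpha,N}(1)|$ was found by Jurkat and van Horne
\cite{JvH1,JvH2}, and that of $\gamma_{\alpha,N}(1)$ by Marklof \cite{Marklof}.
Cellarosi's proof for general $k$ renormalizes the curve along the even continued
fraction of $\alpha$, and then applies a renewal theorem obtained from the mixing of a
special flow. The shortest earlier route that we know is Marklof's method, applied to
linear combinations of cut-offs. It realizes the smoothed sums as automorphic functions on
a cover of $\mathrm{SL}(2,\R)$ and invokes the equidistribution of long closed horocycles.
This method also underlies the later limit theorems of Cellarosi and Marklof \cite{CM},
Cellarosi and Osman \cite{CO}, and Griffin, Marklof and Osman \cite{GMO}.

We need neither of its two ingredients, because we never construct the limit. If $q$ is an
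odd square, a smoothed sum of length $N$ at a reduced fraction $a/q$ \emph{equals} a
smoothed sum of length $K=q/N$ at another such fraction. So the two sums have almost the
same law, provided that the fractions are fine enough to sample both of them. A single
denominator just fails. The two sums oscillate on the scales $N^{-2}$ and $K^{-2}$, so one
would need $q$ to be both much larger and much smaller than $N^2$. We take $q$ smaller than
$N^2$, and recover the long sum by averaging over many denominators of almost equal size.
All lengths $N$ in a dyadic interval can then be compared with the same $K$, with errors
that are summable over the dyadic intervals.

The work closest to this argument is that of Demirci Akarsu \cite{DA}. She passes from
length $N$ at the fractions $a/q$ to length $q/N$ on the whole circle by means of Weil's
bound, and then applies the horocycle theorem. The new step here is to sample the long sum
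as well, which replaces that theorem by Cauchy's criterion. The individual tools are
classical. Lemma \ref{lem:dual} is a case of the functional equation for incomplete Gauss
sums in \cite{DAM}, which goes back to \cite{FJK}. Averaging over a freely chosen family of
denominators is the idea of Jutila's circle method \cite{Jutila}. Lemma \ref{lem:kl} is the
usual treatment of Kloosterman sums to prime power moduli \cite[Chapter 12]{IK}. Sharp
cut-offs are handled by mean square approximation, as in \cite{Marklof}.

\begin{remark}[Results used without proof]
Besides basic Fourier analysis, including Poisson summation, the proof of Theorem
\ref{main} uses two facts. The first is Chebyshev's estimate: for $Y\ge2$ the interval
$(Y,2Y]$ contains $\gg Y/\log Y$ primes. The second is L\'evy's continuity theorem: if the
characteristic functions of probability measures on $\R^d$ converge pointwise to a function
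continuous at $0$, then the measures converge weakly to a probability measure with that
characteristic function. Unlike the automorphic method, our proof gives no formula for
$\PP$.
\end{remark}

\begin{remark}[Nice sets]
The theorem is stated in \cite{Cellarosi} in two ways, which are presented there as
equivalent: as \eqref{eq:main} for open ``nice'' sets (Theorem 1.1), and as weak convergence
(Remark 1.3). We prove the second, and Corollary \ref{cor:sets} recovers the products of
discs and convex sets given there as examples of the first. The technical definition of
niceness is too permissive if it is read literally. We show in Appendix \ref{app} that, for
$k=2$ and $(t_1,t_2)=(\frac12,1)$, no measure satisfies \eqref{eq:main} for all open sets
that meet it. Weak convergence is thus the correct form of the theorem.
\end{remark}

Here is the plan of the paper. Section \ref{sec:rational} contains four short lemmas on
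smoothed sums and on fractions. In Section \ref{sec:compare} we combine them to compare two
scales. In Section \ref{sec:limit} we deduce the Main Theorem. The appendix is not used in
the proof.

\section{Theta Sums at Fractions with Square Denominator}\label{sec:rational}

In this section we introduce the smoothed sums, evaluate them at fractions with odd square
denominator, and estimate how well those fractions are distributed.

We write $e(x):=e^{2\pi i x}$ and $\T:=\R/\Z$. A function $F$ on $\T$ has $L^2$-norm $\|F\|$
and Fourier coefficients $c_\ell(F)$. A function $f$ on $\R$ has Fourier transform
$\hat f(y):=\int_\R f(w)e(-wy)\de w$. The inverse of $a$ modulo $q$ is $\bar a$, and $\E_q$
denotes the mean over the invertible residues $a$ modulo $q$. Implied constants may depend
on the cut-off $f$.

\subsection{Mean Square Estimates}

Call $f:\R\to\C$ a \emph{cut-off} if it is a Schwartz function plus a finite linear
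combination of indicators of bounded intervals. For real $N\ge1$ and $x\in\T$ set
\[
\Theta_Nf(x):=\frac1{\sqrt N}\sum_{n\in\Z}f\Bigl(\frac nN\Bigr)e(n^2x),
\qquad
F_{N,f}(x):=\exp\bigl(i\Re\Theta_Nf(x)\bigr).
\]

\begin{lem}\label{lem:ms}
For any cut-offs $f$ and $g$,
\begin{equation}\label{eq:approx}
\limsup_{N\to\infty}\|F_{N,f}-F_{N,g}\|\le\sqrt2\,\|f-g\|_{L^2(\R)}.
\end{equation}
If $f$ is a Schwartz function and $N,N'\ge1$, then
\begin{equation}\label{eq:smooth}
\|F_{N,f}'\|\ll N^2,\qquad
\|F_{N',f}-F_{N,f}\|\ll\Bigl|\log\frac{N'}N\Bigr|,\qquad
\sum_{\ell\in\Z}|c_\ell(F_{N,f})|\ll N.
\end{equation}
\end{lem}

\begin{proof}
The map $n\mapsto n^2$ is at most two-to-one, so Parseval's identity gives
\[
\|\Theta_Nf\|^2\le\frac2N\sum_{n\in\Z}\Bigl|f\Bigl(\frac nN\Bigr)\Bigr|^2.
\]
This Riemann sum is bounded for $N\ge1$ and tends to $2\|f\|_{L^2(\R)}^2$. Since
$z\mapsto\exp(i\Re z)$ is $1$-Lipschitz, we get \eqref{eq:approx}. The first two bounds in
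\eqref{eq:smooth} follow in the same way from
\[
\partial_x\Theta_Nf=2\pi iN^2\,\Theta_N\bigl(w^2f(w)\bigr),\qquad
N\partial_N\Theta_Nf=-\Theta_N\bigl(\tfrac12f(w)+wf'(w)\bigr).
\]
For the third, split the sum at $|\ell|=N^2$ and apply Cauchy--Schwarz to each part:
\[
\sum_\ell|c_\ell(F_{N,f})|\le(2N^2+1)^{1/2}\|F_{N,f}\|
+\Bigl(\sum_{|\ell|>N^2}\ell^{-2}\Bigr)^{1/2}\|F_{N,f}'\|\ll N.\qedhere
\]
\end{proof}

\subsection{An Exact Duality Formula}

For an odd square modulus the Gauss sum carries no sign or phase, and the functional
equation takes its simplest form.

\begin{lem}\label{lem:dual}
Let $f$ be a Schwartz function, $q=r^2$ with $r\in\N$ odd, $\gcd(a,q)=1$ and $1\le N\le q$.
Then
\[
\Theta_Nf\Bigl(\frac aq\Bigr)=\Theta_{q/N}\hat f\Bigl(-\frac{\overline{4a}}q\Bigr).
\]
\end{lem}

\begin{proof}
Poisson summation in each residue class $b$ modulo $q$ gives
\[
\Theta_Nf\Bigl(\frac aq\Bigr)=\frac{\sqrt N}q\sum_{\ell\in\Z}\hat f\Bigl(\frac{\ell N}q\Bigr)
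\sum_{b\bmod q}e\Bigl(\frac{ab^2+\ell b}q\Bigr).
\]
As $ab^2+\ell b\equiv a(b+\overline{2a}\,\ell)^2-\overline{4a}\,\ell^2\pmod q$, the inner sum
is $e(-\overline{4a}\,\ell^2/q)$ times
\[
\sum_{b\bmod q}e\Bigl(\frac{ab^2}q\Bigr)
=\sum_{u=0}^{r-1}e\Bigl(\frac{au^2}q\Bigr)\sum_{v=0}^{r-1}e\Bigl(\frac{2auv}r\Bigr)=r.
\]
Here we wrote $b=u+rv$, and only $u=0$ contributes. Finally, $r\sqrt N/q=(q/N)^{-1/2}$.
\end{proof}

\subsection{Distribution of the Fractions}

The next lemma will be used twice, once with many denominators and once with only one.

\begin{lem}\label{lem:sample}
Let $Y\ge2$ and let $\cP$ be a non-empty set of primes in $(Y,2Y]$. For each $p\in\cP$ let
$q_p=(s_pp)^2$, where $s_p\in\N$ and $p\nmid s_p$. If $F\in\mathcal C^1(\T)$ and $|F|\le1$,
then
\[
\frac1{|\cP|}\sum_{p\in\cP}\E_{q_p}F\Bigl(\frac a{q_p}\Bigr)
=\int_\T F+O\Bigl(\frac1Y+\frac{\|F'\|}{Y^2|\cP|^{1/2}}\Bigr),
\]
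with an absolute implied constant.
\end{lem}

\begin{proof}
Fix $p$ and write $q=s^2p^2$. Among the residues modulo $q$ that are coprime to $s$, the
invertible ones make up a proportion $1-1/p$. Averaging $F(a/q)$ over this larger set
therefore changes the mean by at most $2/p$. The larger set is invariant under
$a\mapsto a+s^2$, which moves $a/q$ by $1/p^2$. So the mean of $e(\ell a/q)$ over it
vanishes unless $p^2\mid\ell$. The Fourier series of $F$ converges absolutely, and hence
\[
\Bigl|\E_qF\Bigl(\frac aq\Bigr)-\int_\T F\Bigr|\le\frac2p+\sum_{\ell\ne0,\ p^2\mid\ell}|c_\ell(F)|.
\]
Now sum over $p$. If $d(\ell)$ counts the $p\in\cP$ with $p^2\mid\ell$, then Cauchy--Schwarz
gives
\begin{align*}
\Bigl(\sum_{\ell\ne0}d(\ell)|c_\ell(F)|\Bigr)^2
&\le\|F'\|^2\sum_{\ell\ne0}\frac{d(\ell)^2}{\ell^2}
\ll\|F'\|^2\sum_{p,p'\in\cP}\frac1{\operatorname{lcm}(p,p')^4}\\
&\le\|F'\|^2\Bigl(\frac{|\cP|}{Y^4}+\frac{|\cP|^2}{Y^8}\Bigr)\ll\|F'\|^2\,\frac{|\cP|}{Y^4}.
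\end{align*}
Taking square roots and dividing by $|\cP|$ proves the lemma.
\end{proof}

To handle an arbitrary $\lambda$, we also need $a/q$ and $\bar a/q$ to be nearly independent.

\begin{lem}\label{lem:kl}
Let $p$ be a prime with $p^2\mid q$, and let $m,b\in\Z$ with $p\nmid m$. Then
\[
\Bigl|\E_q\,e\Bigl(\frac{ma+b\bar a}q\Bigr)\Bigr|\le\frac2{p-1}.
\]
\end{lem}

\begin{proof}
Since $(q/p)^2\equiv0\pmod q$, the residue $a+jq/p$ has inverse $\bar a-j\bar a^2q/p$. The
substitution $a\mapsto a+jq/p$ thus permutes the invertible residues and multiplies the
summand by $e\bigl(j(m-b\bar a^2)/p\bigr)$. After averaging over $j$ modulo $p$, only the
$a$ with $ma^2\equiv b\pmod p$ remain. They lie in at most two of the $p-1$ non-zero classes
modulo $p$, and these classes contain equally many invertible residues modulo $q$.
\end{proof}

\section{Comparison of Two Scales}\label{sec:compare}

In this section we prove the convergence of the integrals
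\[
I_N(f,m):=\int_\T e(mx)F_{N,f}(x)\de x,\qquad m\in\Z.
\]
Fix a constant $C\ge1$, on which implied constants may also depend. We allow $|m|\le CN^2$
for the sake of the appendix; the Main Theorem needs only fixed $m$. The point of the next
statement is that its main term does not depend on $N$.

\begin{prop}\label{prop:compare}
Let $f$ be a Schwartz function and let $X$ be sufficiently large. For all real
$N\in[X^{24},2X^{24}]$ and all integers $m$ with $0<|m|\le CN^2$,
\[
I_N(f,0)=I_{X^{18}}(\hat f,0)+O(X^{-1}),\qquad I_N(f,m)=O(X^{-1}).
\]
\end{prop}

\begin{proof}
Put $K:=X^{18}$ and $Y:=X^{20}$, and let $|m|\le CN^2$, with $m=0$ allowed. Let $\cP$ be the
set of primes in $(Y,2Y]$, omitting those that divide $m$ if $m\ne0$. At most two are
omitted, since $|m|<Y^3$. So $|\cP|\ge X^{18}$ by Chebyshev's estimate.

For $p\in\cP$ the number $\sqrt{KN}/p$ lies in $[X/2,2X]$. Choose an odd integer $s_p$ within
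distance $1$ of it. Then $0<s_p<p$, the number $q_p:=(s_pp)^2$ is an odd square, and
\begin{equation}\label{eq:Kp}
K_p:=q_p/N=K\bigl(1+O(X^{-1})\bigr).
\end{equation}

Apply Lemma \ref{lem:sample} to $F(x)=e(mx)F_{N,f}(x)$. By \eqref{eq:smooth} we have
$\|F'\|\ll N^2\ll X^{48}$, while $Y^2|\cP|^{1/2}\ge X^{49}$. The error is therefore
$O(X^{-1})$. Evaluating $F_{N,f}(a/q_p)$ by Lemma \ref{lem:dual}, we obtain
\[
I_N(f,m)=\frac1{|\cP|}\sum_{p\in\cP}T_p+O(X^{-1}),\qquad
T_p:=\E_{q_p}\Bigl[e\Bigl(\frac{ma}{q_p}\Bigr)
F_{K_p,\hat f}\Bigl(-\frac{\overline{4a}}{q_p}\Bigr)\Bigr].
\]
It remains to estimate each $T_p$.

Suppose that $m=0$. The map $a\mapsto-\overline{4a}$ permutes the invertible residues, so
$T_p=\E_{q_p}F_{K_p,\hat f}(a/q_p)$. Lemma \ref{lem:sample} for the single prime $p$,
together with \eqref{eq:smooth} and \eqref{eq:Kp}, gives
\[
T_p=I_{K_p}(\hat f,0)+O\Bigl(\frac1Y+\frac{K^2}{Y^2}\Bigr)=I_K(\hat f,0)+O(X^{-1}).
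\]

Suppose that $m\ne0$. Expand $F_{K_p,\hat f}$ in its Fourier series and apply Lemma
\ref{lem:kl} to the $\ell$-th term, with $b=-\bar4\ell$. By \eqref{eq:smooth},
\[
|T_p|\le\frac2{p-1}\sum_\ell|c_\ell(F_{K_p,\hat f})|\ll\frac KY=X^{-2}.\qedhere
\]
\end{proof}

Cauchy's criterion now produces the limit.

\begin{prop}\label{prop:limit}
For every cut-off $f$ the limit $I(f):=\lim_{N\to\infty}I_N(f,0)$ exists, and
\[
|I(f)-1|\le\sqrt2\,\|f\|_{L^2(\R)},\qquad
\lim_{N\to\infty}\ \max_{0<|m|\le CN^2}|I_N(f,m)|=0.
\]
\end{prop}

\begin{proof}
First let $f$ be a Schwartz function. For large $M$ and $M\le N\le2M$, Proposition
\ref{prop:compare} with $X=M^{1/24}$ compares $I_N(f,0)$ and $I_M(f,0)$ with the same number.
Hence
\[
I_N(f,0)-I_M(f,0)\ll M^{-1/24}.
\]
These bounds are summable over $M=2^j$, so $I_N(f,0)$ converges. The claim for $m\ne0$ is
immediate from Proposition \ref{prop:compare}.

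For a general cut-off $f$ and $\varepsilon>0$, choose a Schwartz function $g$ with
$\|f-g\|_{L^2(\R)}\le\varepsilon$. By \eqref{eq:approx}, for large $N$ we have
$|I_N(f,m)-I_N(g,m)|\le2\varepsilon$ for all $m$. As $\varepsilon$ is arbitrary, both limit
statements pass to $f$. The bound on $I(f)-1$ follows from \eqref{eq:approx} with $g=0$.
\end{proof}

\begin{remark}
For Schwartz $f$ the argument also gives the rate $I_N(f,0)=I(f)+O(N^{-1/24})$, which we have
not tried to optimize, and the symmetry $I(f)=I(\hat f)$.
\end{remark}

\section{Existence of the Curlicue Measures}\label{sec:limit}

In this section we return to the curves $\gamma_{\alpha,N}$. We prove the Main Theorem, and
then describe some sets to which \eqref{eq:main} applies.

\subsection{Convergence of the Finite-Dimensional Distributions}

\begin{proof}[Proof of Theorem \ref{main}]
The random variable $x=\alpha/2\in\T$ has a density $h\in L^1(\T)$. For $\xi\in\C^k$ define
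the cut-off
\[
f_\xi:=\sum_{j=1}^k\overline{\xi_j}\,\mathbf 1_{[0,t_j)}.
\]
The sums $\mathcal S_\alpha(tN)$ and $\sum_{0\le n<tN}e(n^2x)$ differ by at most $1$. So the
characteristic function of $(\gamma_{\alpha,N}(t_j))_{j=1}^k$ at $\xi$ is
\begin{equation}\label{eq:cf}
\int\exp\Bigl(i\Re\sum_{j=1}^k\overline{\xi_j}\,\gamma_{\alpha,N}(t_j)\Bigr)\de\lambda(\alpha)
=\int_\T h\,F_{N,f_\xi}+O_\xi(N^{-1/2}).
\end{equation}
By Proposition \ref{prop:limit}, $\int_\T u\,F_{N,f_\xi}\to I(f_\xi)\int_\T u$ for every
trigonometric polynomial $u$. Such polynomials are dense in $L^1(\T)$ and
$|F_{N,f_\xi}|=1$, so the same holds for $u=h$. Thus \eqref{eq:cf} tends to $I(f_\xi)$, which
does not depend on $\lambda$. This limit is continuous at $\xi=0$, because
$|I(f_\xi)-1|\le\sqrt2\sum_j|\xi_j|$. L\'evy's continuity theorem gives weak convergence to a
probability measure $\PP$. The form \eqref{eq:main} is the portmanteau theorem.
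\end{proof}

\subsection{Products of Convex Sets}

\begin{cor}\label{cor:sets}
For $j=1,\dots,k$ let $w_j\in\C$, and let $B_j\subset\C$ be an open convex set containing $0$.
There is a countable set $E\subset(0,\infty)$ such that \eqref{eq:main} holds for
$A=\prod_j(w_j+\rho_jB_j)$ whenever $\rho_1,\dots,\rho_k\in(0,\infty)\smallsetminus E$.
\end{cor}

\begin{proof}
For fixed $j$, the sets $\{z\in\C^k:\ z_j\in w_j+\rho\,\partial B_j\}$ with $\rho>0$ are
pairwise disjoint. Only countably many of them have positive $\PP$-measure. Let $E$ contain
the corresponding values of $\rho$, for all $j$. Then $\PP(\partial A)=0$.
\end{proof}

\appendix
\section{Appendix: On the Definition of Nice Sets}\label{app}

In \cite[\S4.1]{Cellarosi}, a set $A\subseteq\C^k$ is called \emph{nice} if
$\partial(g^{-1}A)$ is Lebesgue-null for every $g$ in a certain countable family
$\mathcal G$ of maps from $D=(0,1]^2\times(1,\infty)$ to $\C^k$. We use only one property of
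this family:
\begin{equation}\label{eq:analytic}
\text{each $g\in\mathcal G$ is real-analytic on an open subset of $D$ of full measure.}
\end{equation}
Indeed, by \cite[Remark 4.4]{Cellarosi}, $g$ is a finite expression in rational functions,
square roots of positive ones, complex conjugates, and sums $\mathcal S_a(L)$ in which $a$ and
$L$ are piecewise rational. Now $\mathcal S_a(L)$ is analytic in $a$, and jointly analytic for
$L\notin\Z$. A rational function $L$ is either constant or an integer only on a null set.
This gives \eqref{eq:analytic}.

\begin{prop}
Let $k=2$ and $(t_1,t_2)=(\frac12,1)$. Let $\lambda$ be absolutely continuous, and let
$\mathcal G$ be any countable family satisfying \eqref{eq:analytic}. Then no probability
measure on $\C^2$ satisfies \eqref{eq:main} for all open nice sets.
\end{prop}

\begin{proof}
Suppose that some measure does. Let $\PP_N$ be the law of
$(\gamma_{\alpha,N}(\frac12),\gamma_{\alpha,N}(1))$ and $\PP$ its weak limit. A \emph{patch}
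is a set $V=\{z\in B:\ H(z)=0\}$, where $B\subset\C^2=\R^4$ is a closed ball and $H$ is a
real-valued analytic function near $B$ with $\nabla H\ne0$ on $B$.

\emph{Step 1: $\PP_N(V)\to\PP(V)$ for every patch $V$.} A real-analytic function vanishes
identically near almost every one of its zeros. Apply this to the compositions of
$g\in\mathcal G$ with the functions defining a patch or an open box. It shows that the
indicator of the preimage is constant near almost every point of $D$. So open boxes and
complements of patches are nice. The boxes with $\PP$-null boundary form a generating
$\pi$-system, so the supposed measure is $\PP$. Taking $A=\C^2\smallsetminus V$ proves the
claim.

\emph{Step 2: $\PP(V)=0$ for every patch $V$.} Let $x=\alpha/2$ and
\[
Z_M:=\bigl(\gamma_{\alpha,2M}(\tfrac12),\gamma_{\alpha,2M}(1)\bigr),\qquad
\zeta_M:=e(M^2x),\qquad \zeta_M':=e\bigl((2M+1)^2x\bigr).
\]
With $W(\zeta,\zeta'):=(\zeta,\zeta^4+\zeta')$ we have
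$\sqrt{2M+2}\,Z_{M+1}=\sqrt{2M}\,Z_M+W(\zeta_M,\zeta_M')$. Hence, if $Z_M$ or $Z_{M+1}$ lies in
the compact set $V$, then
\begin{equation}\label{eq:step}
Z_{M+1}-Z_M=(2M)^{-1/2}\,W(\zeta_M,\zeta_M')+O(M^{-1}).
\end{equation}
In that case $Z_M$ is within $O(M^{-1/2})$ of $V$. Weak convergence, applied to small closed
neighbourhoods of $V$, gives
\begin{equation}\label{eq:or}
\limsup_{M\to\infty}\lambda\{Z_M\in V\text{ or }Z_{M+1}\in V\}\le\PP(V).
\end{equation}

For $(a,b)\in\Z^2\smallsetminus\{0\}$, the integer $m_M:=aM^2+b(2M+1)^2$ is $O(M^2)$, and
$|m_M|\to\infty$. Approximating $h$ by trigonometric polynomials, we see from Proposition
\ref{prop:limit} that $\int_\T h(x)e(m_Mx)F_{2M,f_\xi}(x)\de x\to0$. Therefore the law of
$(Z_M,\zeta_M,\zeta_M')$ converges weakly to $\PP\times\sigma\times\sigma$, where $\sigma$ is
uniform on the unit circle.

If both $Z_M$ and $Z_{M+1}$ lie in $V$, then \eqref{eq:step} and Taylor's formula give
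\[
\nabla H(Z_M)\cdot W(\zeta_M,\zeta_M')=O(M^{-1/2}).
\]
For each $z\in V$, the function $\nabla H(z)\cdot W(\zeta,\zeta')$ is a non-zero trigonometric
polynomial, so it vanishes only on a $\sigma\times\sigma$-null set. The closed sets
$\{z\in V,\ |\nabla H(z)\cdot W|\le\delta\}$ thus have limiting measure tending to $0$ with
$\delta$. It follows that $\lambda\{Z_M\in V\text{ and }Z_{M+1}\in V\}\to0$. Adding this to
\eqref{eq:or} and using Step 1, we get $2\PP(V)\le\PP(V)$.

\emph{Step 3: the contradiction.} An analytic map from an open subset of $\R^d$, $d\le3$, to
$\R^4$ has locally constant rank on an open set of full measure. By the constant rank theorem,
the image of that set is covered by countably many patches. Apply this to all
$g\in\mathcal G$ and to all the curves
$\alpha\mapsto(\gamma_{\alpha,N}(\frac12),\gamma_{\alpha,N}(1))$. By Step 2 the union of the
resulting patches is $\PP$-null, so it lies in an open set $A$ with $\PP(A)<\frac12$. Each
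$g^{-1}A$ contains an open set of full measure, so $A$ is nice. But $\PP_N(A)=1$ for every
$N$, which contradicts \eqref{eq:main}.
\end{proof}

\end{document}
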